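\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Lset}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\sat}[1]{\llbracket #1 \rrbracket}
\newcommand{\clos}[1]{#1^{\uparrow}}
\newcommand{\true}{\mathbf{tt}}
\newcommand{\false}{\mathbf{ff}}
\newcommand{\exist}[1]{\langle #1 \rangle}
\newcommand{\conf}[1]{\llparenthesis #1 \rrparenthesis}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\depth}{\mathit{depth}}
\newcommand{\md}{\mathit{md}}
\newcommand{\nil}{\mathtt 0}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{Why are prime formulae characteristic?}
\author{Claude}
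\date{Autonomous unpublished manuscript}

\begin{abstract}
Aceto, Della Monica, F\'abregas and Ing\'olfsd\'ottir proved that, for every semantics in van Glabbeek's linear time-branching time spectrum, a formula is characteristic for a process if and only if it is consistent and prime. Their proof builds two families of auxiliary formulae for each of twenty logics. We give a short covering argument that needs neither family and makes no case distinction on the semantics. It applies to every set of Hennessy-Milner formulae that contains the trace formulae. The underlying criterion is necessary and sufficient for an arbitrary logic. It also yields the general sufficient conditions of Aceto et al., their other applications, and the case of conformance simulation, which they left open.
\end{abstract}

\begin{keyword}
process semantics \sep modal logics \sep characteristic formulae \sep prime formulae
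\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A reactive system can be specified by a formula that it should satisfy, or by another system to which it should be related by a behavioural preorder. The first choice leads to model checking and the second to preorder checking. The two are tied together by modal characterization theorems, which identify a behavioural preorder with inclusion between the sets of formulae that processes satisfy. Such theorems go back to Hennessy and Milner~\cite{HM85} and are available throughout van Glabbeek's spectrum~\cite{dFGPR13,vG01}.

A \emph{characteristic formula}~\cite{GS86,SI94} for a process $p$ holds in precisely the processes above $p$ in the preorder. For such a formula, model checking and preorder checking are the same problem. Boudol and Larsen~\cite{BL92} determined which formulae have this property in the setting of modal refinement. They are the consistent formulae that are \emph{prime}, meaning that they cannot entail a disjunction without entailing one of its disjuncts. The analogous theorem for covariant-contravariant simulation is in~\cite{AFFIP11}.

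Aceto, Della Monica, F\'abregas and Ing\'olfsd\'ottir~\cite{ADFI19} called this phenomenon \emph{characterization by primality}. They gave general conditions that imply it, and established it for the six branching time and fourteen linear time semantics of the spectrum. For each semantics and each process $p$, they construct a finite set $\B(p)$ of formulae that axiomatizes $p$ and depends monotonically on $p$, as well as a formula $\bar\chi(p)$ that acts as a weak negation of the characteristic formula of $p$. These constructions and their verification fill most of their Section~5 and two appendices. Later work on the complexity of recognizing characteristic formulae uses the theorem as a black box~\cite{AACI25a,AACI25b}, and we know of no other proof at this level of generality.

The purpose of this article is to show that the constructions can be avoided. For the spectrum, the argument is as follows. Suppose that $\phi$ has a model, of depth $d$ say, but is not characteristic. Then every model of $\phi$ satisfies some formula that $\phi$ does not entail. Finitely many such formulae suffice for the models of depth at most $d$, because there are finitely many of those up to equivalence. Each remaining model satisfies one of the finitely many formulae $\exist{a_1}\cdots\exist{a_{d+1}}\true$, and $\phi$ entails none of these either. Hence $\phi$ is not prime.

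We adopt the abstract setting of~\cite{ADFI19}, recalled in Section~\ref{sec:prelim}. Section~\ref{sec:covers} isolates the argument above in the notion of \emph{finite cover}. Sections~\ref{sec:finrep} and~\ref{sec:spectrum}, which are independent of each other, contain the applications, and Section~\ref{sec:concl} concludes. We obtain the following results.\footnote{References to numbered statements in~\cite{ADFI19} follow its arXiv version.}
\begin{itemize}
\item A logic has characterization by primality if and only if each consistent formula has a finite cover (Corollary~\ref{cor:iff}). The sufficient conditions of~\cite{ADFI19} are special cases (Proposition~\ref{prop:paths}).
\item The property holds over finite sets of processes and for modal refinement, covariant-contravariant simulation and conformance simulation (Theorem~\ref{thm:finrep}). This contains Theorem~3 of~\cite{ADFI19} and settles the question in its Section~6.1.
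\item The property holds for every fragment of Hennessy-Milner logic that contains the trace formulae (Theorem~\ref{thm:fragments}), and hence for the whole spectrum (Theorem~\ref{thm:spectrum}). This contains Theorems~5 and~7 of~\cite{ADFI19}.
\end{itemize}
The proofs do not rely on any result from the literature.

Several ingredients are not new. Finite covers generalize both the decompositions of~\cite{ADFI19} and the finite representations of~\cite{AFFIP11,BL92}. Trace formulae of length $\depth(p)+1$ already occur in~\cite[Lemma~4]{ADFI19}, as some of the disjuncts of $\bar\chi(p)$. Counting trees of bounded depth and cutting a model at the modal depth of a formula are standard techniques in modal logic~\cite[Chapter~2]{BRV01}. What shortens the proof is that primality is applied to formulae supplied by the assumption that $\phi$ is \emph{not} characteristic, so these formulae never have to be constructed.

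\section{Preorders induced by a logic}\label{sec:prelim}

A \emph{logic} over a non-empty set $P$ of processes is a set $\Lset$ of formulae, together with a set $\sat\phi\subseteq P$ of \emph{models} for each $\phi\in\Lset$. No connectives are assumed. We use the following notation and terminology.
\begin{itemize}
\item $\Lset(p)=\{\phi\in\Lset\mid p\in\sat\phi\}$ is the set of formulae that $p$ satisfies.
\item $p\sqsubseteq q$ means $\Lset(p)\subseteq\Lset(q)$, and $\clos p=\{q\in P\mid p\sqsubseteq q\}$.
\item $\phi$ is \emph{consistent} if $\sat\phi\neq\emptyset$, and $\phi$ \emph{entails} $\psi$ if $\sat\phi\subseteq\sat\psi$.
\end{itemize}
Directly from the definitions,
\begin{equation}\label{eq:up}
p\in\sat\phi \quad\text{if and only if}\quad \clos p\subseteq\sat\phi .
\end{equation}

\begin{definition}[Characteristic and prime formulae~\cite{ADFI19}]\label{def:main}
A formula $\phi\in\Lset$ is \emph{characteristic for} $p\in P$ if $\sat\phi=\clos p$. It is \emph{prime} if, whenever $\sat\phi\subseteq\bigcup_{\psi\in\Psi}\sat\psi$ for a finite non-empty $\Psi\subseteq\Lset$, it entails some member of $\Psi$. The logic has \emph{characterization by primality} if its consistent and prime formulae are exactly those that are characteristic for some process.
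\end{definition}

If $\Lset$ is closed under $\vee$, induction on $|\Psi|$ shows that this notion of primality agrees with the one in~\cite{BL92}, which uses binary disjunctions.

\begin{proposition}\label{prop:char}
A formula $\phi$ is characteristic for $p$ if and only if $p\in\sat\phi$ and $\phi$ entails every formula in $\Lset(p)$.
\end{proposition}
\begin{proof}
The first condition says that $\clos p\subseteq\sat\phi$, by~\eqref{eq:up}. The second says that $\sat\phi\subseteq\clos p$.
\end{proof}

One half of characterization by primality holds in every logic~\cite[Theorem~1]{ADFI19}.

\begin{theorem}\label{thm:easy}
If $\phi$ is characteristic for $p$, then $\phi$ is consistent and prime.
\end{theorem}
\begin{proof}
The process $p$ is a model of $\phi$. If $\sat\phi\subseteq\bigcup_{\psi\in\Psi}\sat\psi$, then $p$ satisfies some $\psi\in\Psi$, and $\phi$ entails $\psi$ by Proposition~\ref{prop:char}.
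\end{proof}

\section{Characterization by primality via finite covers}\label{sec:covers}

The converse of Theorem~\ref{thm:easy} requires a finiteness condition, which we now introduce.

\begin{definition}[Finite cover]\label{def:cover}
A \emph{finite cover} of $\phi\in\Lset$ is a pair $(F,\Psi)$, where $F$ is a finite set of models of $\phi$ and $\Psi$ is a finite set of formulae, none of them entailed by $\phi$, such that
\[
\sat\phi\ \subseteq\ \bigcup_{p\in F}\clos p\ \cup\ \bigcup_{\psi\in\Psi}\sat\psi .
\]
Either set may be empty.
\end{definition}

\begin{theorem}\label{thm:cover}
A consistent and prime formula with a finite cover $(F,\Psi)$ is characteristic for some member of $F$.
\end{theorem}
\begin{proof}
Suppose that such a formula $\phi$ is characteristic for no member of $F$. By Proposition~\ref{prop:char}, each $p\in F$ satisfies a formula $\psi_p$ that $\phi$ does not entail, and $\clos p\subseteq\sat{\psi_p}$ by~\eqref{eq:up}. So every model of $\phi$ satisfies a formula in the finite set $\Psi\cup\{\psi_p\mid p\in F\}$. This set is non-empty because $\phi$ is consistent, and $\phi$ entails none of its members. This contradicts primality.
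\end{proof}

\begin{corollary}\label{cor:iff}
A logic has characterization by primality if and only if each of its consistent formulae has a finite cover.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorems~\ref{thm:easy} and~\ref{thm:cover}. For necessity, a consistent formula is either not prime, and then has a finite cover $(\emptyset,\Psi)$, or characteristic for some $p$, and then has the finite cover $(\{p\},\emptyset)$.
\end{proof}

\begin{remark}
Take the sets $\sat\phi$ as a subbase for the closed sets of a topology on $P$. Then $\clos p$ is the closure of $p$, and $\phi$ is consistent and prime exactly when $\sat\phi$ is irreducible. Theorem~\ref{thm:cover} is thus a form of the familiar argument that finds a generic point of an irreducible closed set, as in the proof that finite $T_0$ spaces are sober. See~\cite[Chapter~8]{GL13} for these notions.
\end{remark}

\subsection{Paths to finite covers}

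We next recover the general conditions of~\cite{ADFI19}. The proof for the spectrum does not use this subsection.

\begin{proposition}\label{prop:paths}
Each of the following conditions implies that $\Lset$ has characterization by primality.
\begin{enumerate}[label=(\roman*)]
\item Each consistent $\phi$ is characteristic for some process, or satisfies $\sat\phi=\clos p\cup\sat\psi$ for some $p\in P$ and $\psi\in\Lset$ with $p\notin\sat\psi$.
\item Each $\phi$ is \emph{finitely represented}, that is, $\sat\phi=\bigcup_{p\in F}\clos p$ for some finite $F\subseteq P$.
\item For each $p\in P$ there are a finite set $\B(p)\subseteq\Lset$ with $\clos p=\bigcap_{\psi\in\B(p)}\sat\psi$, and a formula $\bar\chi(p)\in\Lset$ that fails in $p$ and holds in all processes incomparable with $p$. Moreover, $q\sqsubseteq p$ implies $\B(q)\subseteq\B(p)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We give a finite cover of each consistent $\phi$. Under~(i), take $(\{p\},\emptyset)$ or $(\{p\},\{\psi\})$, respectively. Under~(ii), take $(F,\emptyset)$.

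Under~(iii), choose a model $p$ of $\phi$ with $|\B(p)|$ as small as possible. If $q$ is a model with $q\sqsubseteq p$, then $\B(q)=\B(p)$, and so $q\in\clos q=\clos p$. Hence every model of $\phi$ lies in $\clos p$ or is incomparable with $p$, and $(\{p\},\{\bar\chi(p)\})$ is a finite cover.
\end{proof}

Condition~(i) holds in every logic that is decomposable in the sense of~\cite[Definition~4]{ADFI19}, so it gives Theorem~2 of that paper. Conditions~(ii) and~(iii) are implied by the hypotheses of its Proposition~12 and Corollary~4, respectively. Those hypotheses also ask for Boolean connectives, which are not needed here.

\section{Applications to logics with finite representations}\label{sec:finrep}

If $P$ is finite, then every formula $\phi$ is finitely represented, by $F=\sat\phi$. We now show that formulae are finitely represented in three further logics. Fix a finite set $\Act$ of actions. Each of the three logics is built from $\true$ and $\false$ using $\wedge$, $\vee$ and the modalities listed below.

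\begin{description}
\item[Modal refinement~\cite{BL92}.] There are \emph{may} and \emph{must} transitions, and every must transition is a may transition. The formula $\exist a\phi$ says that some must $a$-successor satisfies $\phi$, and $[a]\phi$ says that all may $a$-successors do. Terms are given by $t::=\nil\mid\omega\mid a.t\mid a!t\mid t+t$. The term $a.t$ has a may $a$-transition to $t$, the term $a!t$ has both a may and a must $a$-transition to $t$, and $\omega$ has a may loop for each action.

\item[Covariant-contravariant simulation~\cite{AFFIP11}.] As in the representation theorem of~\cite{AFFIP11}, $\Act$ is partitioned into $A^r$ and $A^l$. The modalities are $\exist a$ for $a\in A^r$ and $[b]$ for $b\in A^l$, with their usual meaning. Terms are given by $t::=\nil\mid\omega\mid a.t\mid t+t$. The term $a.t$ has an $a$-transition to $t$, and $\omega$ has a $b$-loop for each $b\in A^l$.

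\item[Conformance simulation~\cite{ADFI19,FFP10}.] The formula $\conf a\phi$ says that there is an $a$-successor and that all $a$-successors satisfy $\phi$. Terms are given by $t::=\nil\mid a.t\mid t+t$, where $a.t$ has an $a$-transition to $t$.
\end{description}
In each case a sum has the transitions of its summands, and terms have no other transitions. The set $P$ may be the set of terms, or the state set of any transition system of the appropriate kind that includes the terms with these transitions.

For $p\in P$ and $n\ge0$ we define a term $p_n$, the \emph{truncation} of $p$ at depth $n$. Let $p_0$ be $\omega$ in the first two cases and $\nil$ in the third. Let $p_{n+1}$ be the sum of the terms $a.q_n$ for all (may) transitions $p\xrightarrow{a}q$ and, in the first case, of the terms $a!q_n$ for all must transitions $p\xrightarrow{a}q$. Summands are listed without repetition and in a fixed order, and the empty sum is $\nil$. By induction on $n$, these sums are finite and the set $\{p_n\mid p\in P\}$ is finite. By construction, for each action and each kind of transition,
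\begin{equation}\label{eq:succ}
\text{the successors of $p_{n+1}$ are the terms $q_n$ with $q$ a successor of $p$.}
\end{equation}
Write $\md(\phi)$ for the maximal nesting of modalities in $\phi$.

\begin{lemma}\label{lem:trunc}
In each of the three logics, $p_n\in\sat\phi$ implies $p\in\sat\phi$. The converse holds if $n\ge\md(\phi)$.
\end{lemma}
\begin{proof}
We use induction on $\phi$, for all $p$ and $n$ at once. The Boolean cases are immediate, so let $\phi$ be a modality applied to $\psi$. If $n>0$, both claims follow from~\eqref{eq:succ} and the inductive hypothesis for $\psi$ and $n-1$.

If $n=0$, only the first claim has to be proved. The term $p_0$ satisfies no formula of the form $\exist a\psi$ or $\conf a\psi$. If it satisfies $[a]\psi$, then it is $\omega$ and satisfies $\psi$, because of its $a$-loop. Since $\omega=q_0$ for every $q$, the inductive hypothesis shows that every process satisfies $\psi$. Hence $p$ satisfies $[a]\psi$.
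\end{proof}

\begin{theorem}[Characterization by primality]\label{thm:finrep}
Every logic over a finite set of processes has characterization by primality. So do the logics for modal refinement, covariant-contravariant simulation and conformance simulation.
\end{theorem}
\begin{proof}
We apply Proposition~\ref{prop:paths}(ii). The finite case was noted above. In the other cases, given $\phi$, let $n=\md(\phi)$ and $F=\{p_n\mid p\in\sat\phi\}$, which is a finite set. By Lemma~\ref{lem:trunc}, we have $p_n\sqsubseteq p$ for every $p$, and $F\subseteq\sat\phi$. Together with~\eqref{eq:up}, this gives $\sat\phi=\bigcup_{t\in F}\clos t$.
\end{proof}

Lemma~\ref{lem:trunc} takes the place of the representation theorems that~\cite{ADFI19} imports from~\cite{AFFIP11,BL92}. For conformance simulation, it confirms the suggestion in~\cite[Section~6.1]{ADFI19} that finite representation is a viable route.

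\section{Application to van Glabbeek's spectrum}\label{sec:spectrum}

\noindent{\bf Processes.}
As in~\cite{ADFI19}, the set $\Act$ is finite and $P$ consists of the terms
\[
p::=\nil\mid a.p\mid p+p\qquad(a\in\Act).
\]
The transitions are generated by $a.p\xrightarrow{a}p$ and the rule that a sum has the transitions of its summands. A \emph{trace} of $p$ is the sequence of labels along a path from $p$, and $\depth(p)$ is the greatest length of a trace of $p$.

\smallskip
\noindent{\bf Logics.}
The formulae of Hennessy-Milner logic (HML) are given by
\[
\phi::=\true\mid\false\mid\phi\wedge\phi\mid\phi\vee\phi\mid\neg\phi\mid\exist a\phi .
\]
The connectives have their Boolean meaning, $p$ satisfies $\exist a\phi$ if some $a$-successor of $p$ satisfies $\phi$, and $[a]\phi$ abbreviates $\neg\exist a\neg\phi$. For $\tau=a_1\cdots a_k\in\Act^*$, the \emph{trace formula} $\exist\tau\true$ is $\exist{a_1}\cdots\exist{a_k}\true$. It holds in $p$ exactly when $\tau$ is a trace of $p$. Two processes are \emph{HML-equivalent} if they satisfy the same HML formulae.

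\subsection{Fragments that contain the trace formulae}

We need one standard counting fact.

\begin{lemma}\label{lem:count}
For each $d$, the processes of depth at most $d$ fall into finitely many classes of HML-equivalence.
\end{lemma}
\begin{proof}
Every HML formula is a Boolean combination of formulae $\exist a\psi$. So the class of $p$ is determined by the set of pairs $(a,C)$ such that $p$ has an $a$-successor in the class $C$. If $N_d$ denotes the number of classes in the statement, it follows that $N_0=1$ and $N_{d+1}\le2^{|\Act|\,N_d}$.
\end{proof}

\begin{theorem}\label{thm:fragments}
Let $\Lset$ be any set of HML formulae that contains all trace formulae. Then $\phi\in\Lset$ is consistent and prime in $\Lset$ if and only if it is characteristic within $\Lset$ for some $p\in P$.
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:easy} and~\ref{thm:cover}, it suffices to find a finite cover of each consistent $\phi\in\Lset$. Choose a model $r$ of $\phi$, and put $d=\depth(r)$ and
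\[
\Psi=\{\exist\tau\true\mid\tau\in\Act^{d+1}\}.
\]
This is a finite subset of $\Lset$. Since $r$ satisfies none of its members, $\phi$ entails none of them. Among the models of $\phi$ of depth at most $d$, choose one representative of each HML-equivalence class, and let $F$ be the set of these representatives. By Lemma~\ref{lem:count}, $F$ is finite.

Now let $q$ be a model of $\phi$. If $\depth(q)>d$, then $q$ satisfies a member of $\Psi$. Otherwise $q$ is HML-equivalent to some $p\in F$, so $\Lset(p)=\Lset(q)$ and $q\in\clos p$. Thus $(F,\Psi)$ is a finite cover of $\phi$.
\end{proof}

\begin{remark}
The hypothesis on trace formulae cannot simply be dropped. Let $\Act=\{a\}$ and $\Lset=\{\true\}\cup\{[a]^n\false\mid n\ge1\}$. The formula $\true$ is consistent, and it is prime because a sufficiently deep process refutes any finitely many of the other formulae. It is not characteristic, because each $p$ satisfies $[a]^{\depth(p)+1}\false$, which $\true$ does not entail.
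\end{remark}

\subsection{The branching time and linear time spectra}

The spectrum considered in~\cite{ADFI19} consists of the following semantics~\cite{dFGPR13,vG01}.
\begin{itemize}
\item The branching time semantics are simulation, complete simulation, ready simulation, trace simulation, 2-nested simulation and bisimulation.
\item The linear time semantics are trace, complete trace, failure, ready, impossible future, possible future, impossible 2-simulation and possible 2-simulation, together with the trace variants of the last six (failure trace, ready trace, and so on).
\end{itemize}
The logic $\Lset_X$ of a semantics $X$ is generated from a nonterminal $\phi_X$ by a grammar of the following shape~\cite[Definitions~7 and~10]{ADFI19}:
\[
\begin{array}{l@{\qquad}l}
\text{branching time:} & \phi_X::=\true\mid\exist a\phi_X\mid\cdots\\[1mm]
\text{linear time:} & \phi_X::=\psi_X\mid\cdots,\qquad \psi_X::=\true\mid\exist a\psi_X\mid\cdots
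\end{array}
\]
Here $a$ ranges over all of $\Act$. The omitted productions supply the Boolean structure and the observations specific to $X$, such as $[a]\false$ for ready simulation. All of them stay within HML, and nothing else about them matters to us.

\begin{theorem}[Characterization by primality for the spectrum]\label{thm:spectrum}
Let $X$ be any of these twenty semantics and let $\phi\in\Lset_X$. Then $\phi$ is consistent and prime if and only if it is characteristic for some $p\in P$.
\end{theorem}
\begin{proof}
The logic $\Lset_X$ is a set of HML formulae, and the displayed productions generate every trace formula. Apply Theorem~\ref{thm:fragments}.
\end{proof}

The statement has the usual behavioural reading. Writing $\lesssim_X$ for the behavioural preorder of $X$, the modal characterization theorems~\cite{dFGPR13,vG01} state that $p\lesssim_X q$ if and only if $\Lset_X(p)\subseteq\Lset_X(q)$. So $\phi$ is consistent and prime exactly when $\sat\phi=\{q\in P\mid p\lesssim_X q\}$ for some $p\in P$.

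Theorem~\ref{thm:fragments} applies equally to the logics for $n$-nested simulation with $n\ge3$. That extension is used in~\cite{AACI25a,AACI25b}, with the remark that~\cite{ADFI19} does not treat it explicitly.

\section{Conclusions}\label{sec:concl}

Characterization by primality amounts to the existence of finite covers. In van Glabbeek's spectrum these exist for two reasons that do not depend on the semantics: there are finitely many behaviours of bounded depth, and trace formulae detect all deeper ones. For modal refinement, covariant-contravariant simulation and conformance simulation, they exist because each process lies above its truncations.

The longer development in~\cite{ADFI19} has by-products that we have not reproved. It exhibits a characteristic formula for \emph{every} process in each logic of the spectrum, and shows that these logics are decomposable. The present proof shows that neither fact is needed to identify the characteristic formulae. It is also of little algorithmic use as it stands, since the bound in Lemma~\ref{lem:count} is a tower of exponentials. Efficient tests for primality require an analysis of the individual logics, such as the one in~\cite{AACI25a,AACI25b}.

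\end{document}
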